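# Exact rates for robust and private estimation of Erdős–Rényi graphs, in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constant factors, the optimal error for estimating $p$ from a sample of $G(n,p)$ in which an adversary has rewired an $\varepsilon$ fraction of the vertices. For $\varepsilon$ bounded away from $1/2$, the optimal error is attained in polynomial time, for every $p$, against a fully adaptive adversary, and without knowledge of $\varepsilon$. This proves a conjecture of Cho, Luo and Gao and answers a question of Chen, Ding, Hua and Tiegel. The same construction gives the exact rate under node differential privacy. We also determine the rate as $\varepsilon\to1/2$, where a statistical–computational gap appears under the planted clique conjecture, and the optimal length of adaptive confidence intervals for every $p$.

## 1. Introduction

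We identify graphs on $[n]$ with their adjacency matrices. The *node distance* $d(A,B)$ is the smallest size of a vertex set that meets every pair on which $A$ and $B$ differ. "Lipschitz" means 1-Lipschitz for $d$.

An adversary sees $G\sim G(n,p)$ and outputs any $A$ with $d(A,G)\le k=\varepsilon n$. We observe $A$ and estimate $p$. An estimator is *$\rho$-node-private* if rewiring one vertex of its input changes the probability of every output event by a factor of at most $e^\rho$. Throughout,
$$\sigma(p)=\sqrt{p(1-p)/n}+1/n .$$

### 1.1 Previous results

Acharya, Jain, Kamath, Suresh and Zhang [1] introduced the robust problem. They proved a lower bound of order $\sqrt{p(1-p)}/n+\varepsilon\sigma(p)$ and matched it up to logarithmic factors for $\varepsilon<1/60$. Chen, Ding, Hua and Tiegel [4] improved the upper bound. For $np\gtrsim1$, their polynomial-time estimator has error of order
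$$\frac{\sqrt{p\log n}}{n}+\frac{\varepsilon\sqrt{\log(1/\varepsilon)}}{(1-2\varepsilon)^4}\sqrt{\frac pn}+\frac{\varepsilon\log(1/\varepsilon)}{(1-2\varepsilon)^2\,n}$$
with probability $1-1/\mathrm{poly}(n)$. They asked whether the factors of $\log(1/\varepsilon)$ are necessary, at least in polynomial time. As they note, statistical query lower bounds indicate that such a factor is necessary for Gaussian mean estimation against adaptive adversaries [7].

Cho, Luo and Gao [6] obtained error $O(\sigma(p))$ for small constant $\varepsilon$ by exhaustive search. They conjectured (footnote in their Section 5.4) that the exact local rate under oblivious contamination is
$$\frac{\sqrt{p(1-p)}}n+\frac1{n^2}+\varepsilon\sigma(p).\tag{1}$$

Under node privacy, Borgs, Chayes, Smith and Zadik [2] obtained mean squared error $O(n^{-2}+\rho^{-2}n^{-3}\log n)$ in exponential time. Polynomial-time estimators were given by Sealfon and Ullman [13] and by Chen, Ding, Hua and Steurer [3]. The privacy cost in [3] is $\sqrt p\,\log^2 n/(\rho n^{3/2})$ with probability $1-n^{-\Omega(1)}$, a factor $\log n$ above the lower bound proved there.

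### 1.2 New results

Constants $c,C>0$ are universal unless stated otherwise. Call a rate $r(\cdot)$ *unimprovable at level $\delta$* if every $p$ has a partner $q$ with $|p-q|\asymp r(p)$ and the following property: every estimator errs by at least $|p-q|/2$ with probability greater than $\delta$, at $p$ or at $q$, against some adversary.

**Theorem 1 (robust estimation).** There is a randomized polynomial-time estimator $\hat p$, whose only input is $A$, with the following property. Let $p\in[0,1]$ and $2\le t\le cn$. With probability at least $1-e^{-t}$, simultaneously for all $A$ with $\varepsilon=d(A,G)/n<1/2$,
$$|\hat p(A)-p|\le C\left(\frac{\sqrt{p(1-p)\,t}}{n}+\frac t{n^2}+\frac{\varepsilon\,\sigma(p)}{(1-2\varepsilon)^4}\right).$$
With the factor $(1-2\varepsilon)^{-4}$ omitted, this rate is unimprovable at level $e^{-t}$.

Thus the conjectured rate (1) holds even against adaptive adversaries and in polynomial time. The logarithms in [4] are unnecessary.

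**Theorem 2 (private and robust estimation).** Fix $\varepsilon_0<1/2$ and let the constants depend on it. For $C\log n/n\le\rho\le1$ there is a polynomial-time $\rho$-node-private estimator such that, for all $p\in[0,1]$, $\varepsilon\le\varepsilon_0$ and $2\le t\le c\rho n$, with probability at least $1-e^{-t}$,
$$|\hat p-p|\le C\left(\frac{\sqrt{p(1-p)\,t}}n+\Big(\varepsilon+\frac t{\rho n}\Big)\sigma(p)\right).$$
This rate is unimprovable at level $e^{-t}$ among $\rho$-node-private estimators.

Take $\varepsilon=0$ and integrate the tail. For this range of $\rho$, the minimax mean squared error over $p\in[0,1]$ studied in [2] is therefore $\Theta(n^{-2}+\rho^{-2}n^{-3})$.

**Theorem 3 (up to the breakdown point).** Let $n\ge2$ and let $k=\varepsilon n<n/2$ be known. Put $m=n-2k$ and $\ell=\log(en/m)/m$.

(a) Define
$$r^*(p)=\min\Big\{1,\ \frac{\sqrt{p(1-p)}}n+\frac1{n^2}+\varepsilon\big(\sqrt{p(1-p)\ell}+\ell\big)\Big\}.$$
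Some estimator has error at most $Cr^*(p)$ with probability at least $0.9$ for every $p$. This rate is unimprovable at level $0.1$.

(b) A polynomial-time estimator has error at most $C\sqrt n/m$ with probability at least $1-e^{-n}$.

(c) Fix $\gamma\in(0,1/2)$. Suppose a polynomial-time estimator has error below $1/4$ with probability at least $2/3$, for all $p$, whenever $n$ is large and $m\ge n^{1/2-\gamma}$. Then planted cliques of size $\lceil(2N)^{1/2-\gamma}\rceil$ in $G(N,1/2)$ can be detected in polynomial time.

So the worst-case error can tend to zero exactly when $n-2k\gg\log n$. Under the planted clique conjecture, the threshold for polynomial time is $n^{1/2+o(1)}$.

Theorem 4, in Section 7, determines the optimal length of adaptive confidence intervals, including the range of $p$ left open in [6].

We do not optimize the constants or the running time, which are large. We also do not determine the exact polynomial-time rate when $\sqrt n\ll m\ll n$.

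### 1.3 The idea

Earlier estimators approximate the empirical density of the clean graph. The $\varepsilon n$ most extreme vertices affect that density by more than $\varepsilon\sigma(p)$, which is where the logarithms arise.

We instead construct a Lipschitz statistic whose mean has slope of order $n/\sigma(p)$ in $p$. Corruption moves the statistic by at most $\varepsilon n$, so inverting its mean costs $O(\varepsilon\sigma(p))$.

A semidefinite program provides a Lipschitz statistic whose mean changes by $\Omega(n)$ over an interval of length $O(\sigma(p))$. This does not control the slope at any given point. The key step is to add a uniformly random amount of random edges before evaluating the statistic. This preserves the Lipschitz property and turns the average slope into a pointwise slope.

Several ingredients are borrowed: Lipschitz convex relaxations as scores [3, 11], the theta body [9], Grothendieck's inequality for sparse graphs [10], vertex exposure [14], calibration by simulation [8], and the exponential mechanism [12].

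## 2. Preliminaries

Write $\mathbb E_p$ for expectation under $G(n,p)$, $J$ for the all-ones matrix, $\circ$ for the entrywise product, and $\mathrm{kl}$ for the Bernoulli Kullback–Leibler divergence. We use three standard inequalities.

- **Bernstein–Freedman.** A centered martingale with increments bounded by $b$ and total conditional variance at most $V$ exceeds $\sqrt{2Vt}+2bt/3$ with probability at most $e^{-t}$.
- **Bretagnolle–Huber.** $1-\mathrm{TV}(P,Q)\ge\frac12e^{-\mathrm{KL}(P\|Q)}$.
- **Grothendieck.** If $X\succeq0$ and all $X_{ii}\le1$, then $|\langle M,X\rangle|\le2\|M\|_{\infty\to1}$, where $\|M\|_{\infty\to1}=\max_{x,y\in\{\pm1\}^n}x^\top My$.

Call $g(p)=a\sqrt{p(1-p)}+b$ a *scale* if $a>0$ and $b\ge a^2$. For example, $\sigma$ is a scale.

**Lemma 1.** If $g$ is a scale and $|p-q|\le xg(p)$, then
$$g(p)/(2+x)\le g(q)\le(1+\sqrt x)\,g(p).$$

*Proof.* We have $|g(p)-g(q)|\le a\sqrt{|p-q|}\le\sqrt{|p-q|\min\{g(p),g(q)\}}$. This gives the upper bound. It also gives $g(p)\le g(q)+\sqrt{xg(p)g(q)}\le g(q)+g(p)/2+xg(q)/2$, which is the lower bound. ∎

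The *$i$-th row* of $G$ means $(G_{ij})_{j<i}$. Under $G(n,p)$ the rows are independent. Changing one row moves the graph by distance at most 1.

**Lemma 2.** Let $v=\sqrt{p(1-p)}/\sigma(p)$, so that $v\le\sqrt n$. If $f$ is Lipschitz, then $|f(G)-\mathbb E_pf|\le4v\sqrt t+t$ with probability at least $1-2e^{-t}$.

*Proof.* Expose the rows in order. The conditional expectation of $f$ has oscillation at most 1 as a function of the newest row. That row differs from its most likely value with probability at most $\min\{1,2np(1-p)\}$. Hence the increments are bounded by 1, and the total conditional variance is at most $V=n\min\{1,2np(1-p)\}$. Since $\sqrt V\sigma(p)\le(1+\sqrt2)\sqrt{p(1-p)}$, Freedman's inequality gives the claim. ∎

**Lemma 3.** The laws of any row under $G(n,p)$ and $G(n,q)$ have total variation distance at most $2|p-q|/\sigma(p)$. Consequently the two graphs can be coupled so that $\mathbb E\,d(G,G')\le2n|p-q|/\sigma(p)$.

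*Proof.* A union bound gives the estimate $n|p-q|$. Pinsker's inequality, with $\mathrm{kl}(q\|p)\le(p-q)^2/(p(1-p))$, gives the estimate $|p-q|\sqrt{n/(p(1-p))}$. The smaller of these is at most $2|p-q|/\sigma(p)$.

Now couple each pair of rows optimally and independently. The vertices whose rows differ meet every differing pair. ∎

## 3. A Lipschitz statistic with optimal slope

### 3.1 A coarse statistic

For a symmetric matrix $M$, let
$$\mathsf N(M)=\min\{\operatorname{tr}D:\ D\text{ diagonal},\ -D\preceq M\preceq D\}.$$
This is a norm, and $\mathsf N(J)\le n^2$. Zeroing a set of rows and the corresponding columns does not increase it. Also,
$$|\langle M,X\rangle|\le \mathsf N(M)\quad\text{if }X\succeq0\text{ and all }X_{ii}\le1.\tag2$$

Call $G$ *$p$-typical* if $\mathsf N(G-pJ)\le20n^2\sigma(p)$.

**Lemma 4.** A sample of $G(n,p)$ is $p$-typical with probability at least $1-e^{-n}$.

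*Proof.* By semidefinite duality and Grothendieck's inequality, each symmetric $M$ satisfies $M\preceq D$ for some diagonal $D\succeq0$ with $\operatorname{tr}D\le2\|M\|_{\infty\to1}$. Apply this to $M$ and $-M$ and add the two diagonal matrices. We get $\mathsf N(M)\le4\|M\|_{\infty\to1}$.

Fix sign vectors $x,y$. The sum $\sum_{i<j}(x_iy_j+x_jy_i)(G_{ij}-p)$ has terms bounded by 2 and variance at most $2n^2p(1-p)$. It exceeds $\sqrt{12n^3p(1-p)}+4n$ with probability at most $e^{-3n}$. The diagonal of $G-pJ$ contributes at most $n$. A union bound over the $4^n$ pairs $(x,y)$ gives $\|G-pJ\|_{\infty\to1}\le5n^2\sigma(p)$ with the required probability. ∎

Let $\mathcal K$ be the set of symmetric $X$ with $X\succeq xx^\top$, where $x=(X_{ii})_i$. By Schur complements this is a semidefinite constraint. The set $\mathcal K$ contains $0$ and $J$, and is closed under zeroing rows and the corresponding columns. Every $X\in\mathcal K$ satisfies
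$$X\succeq0,\qquad 0\le X_{ii}\le1,\qquad\langle J,X\rangle\ge(\operatorname{tr}X)^2 .$$
Define
$$F_{q,\lambda}(A)=\max\{\operatorname{tr}X:\ X\in\mathcal K,\ \mathsf N((A-qJ)\circ X)\le\lambda n^2\}\in[0,n].$$
This relaxes the size of the largest induced subgraph that looks random with density $q$.

**Lemma 5.** The function $F_{q,\lambda}$ is Lipschitz. If $G$ is $p$-typical, then:

(a) $F_{q,\lambda}(G)=n$ whenever $\lambda\ge20\sigma(p)+|p-q|$;

(b) $|p-q|\,F_{q,\lambda}(G)^2\le n^2(\lambda+20\sigma(p))$.

*Proof.* Suppose $S$ meets every pair on which $A$ and $A'$ differ. Zeroing the rows and columns in $S$ turns a feasible $X$ for $A$ into a feasible one for $A'$, and loses at most $|S|$ in trace. This proves the Lipschitz property.

For (a), take $X=J$. For (b), let $X$ be optimal. By (2),
$$|\langle G-qJ,X\rangle|=|\langle(G-qJ)\circ X,J\rangle|\le\lambda n^2,\qquad|\langle G-pJ,X\rangle|\le20n^2\sigma(p).$$
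Subtract, and use $\langle J,X\rangle\ge(\operatorname{tr}X)^2$. ∎

Put $F_q=F_{q,41\sigma(q)}$. For $p$-typical $G$ and $\gamma\in(0,1]$,
$$F_q(G)\le n/2\quad\text{if }|p-q|\ge10^4\sigma(q),\tag3$$
$$F_q(G)\le\gamma n\quad\text{if }|p-q|\ge102^2\gamma^{-4}\sigma(p).\tag4$$
For (3), Lemmas 1 and 5(b) bound $F_q(G)^2/n^2$ by $(61+20\sqrt x)/x$, where $x=|p-q|/\sigma(q)$. For (4), they bound it by $(61+41\sqrt x)/x\le102/\sqrt x$, where now $x=|p-q|/\sigma(p)\ge1$.

### 3.2 From average slope to pointwise slope

**Proposition 6.** There is $c_0>0$ such that, for all large $n$ and every $q\in[0,1]$, some Lipschitz function $H_q$ satisfies
$$|\mathbb E_pH_q-\mathbb E_qH_q|\ge c_0\frac{n|p-q|}{\sigma(p)}\qquad\text{whenever }|p-q|\le10^4\sigma(q).$$

*Proof.* Assume $q\le1/2$. For $q>1/2$, apply $H_{1-q}$ to the complement graph.

Write $\sigma=\sigma(q)$ and $W=\{p\in[0,1]:|p-q|\le10^4\sigma\}$. Put $p\oplus s=1-(1-p)e^{-s}$. The union of independent samples of $G(n,p)$ and $G(n,1-e^{-s})$ has law $G(n,p\oplus s)$. Set
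$$T=4\cdot10^6\sigma,\qquad r=q\oplus T,\qquad f=F_{r,\,90000\sigma}.$$
For large $n$ we have $T\le1$. Then $W\subset[0,1)$ and $T/4\le r-q\le T$.

For every $p\in W$,
$$|(p\oplus T)-r|\le10^4\sigma,\qquad|p-r|\ge990000\,\sigma.$$
By Lemma 1, both $\sigma(p)$ and $\sigma(p\oplus T)$ are at most $4000\sigma$. So Lemma 5(a) gives $f=n$ on $(p\oplus T)$-typical graphs. Lemma 5(b) gives $f^2\le\frac{17}{99}n^2\le n^2/4$ on $p$-typical graphs. By Lemma 4,
$$\mathbb E_{p\oplus T}f-\mathbb E_pf\ge n/2-2ne^{-n}\ge n/4\qquad\text{for every }p\in W.\tag5$$

Draw $s$ uniformly from $[0,T]$, then draw $B\sim G(n,1-e^{-s})$. Define
$$H_q(A)=\mathbb E_B\,f(A\cup B).$$
This is Lipschitz because $d(A\cup B,A'\cup B)\le d(A,A')$.

Use the coordinate $u=-\log(1-p)$, in which $\oplus s$ is translation by $s$. Let $\varphi(u)=\mathbb E_{1-e^{-u}}f$. Then
$$\mathbb E_pH_q=\frac1T\int_u^{u+T}\varphi(z)\,dz,\qquad \frac{d}{du}\mathbb E_pH_q=\frac{\varphi(u+T)-\varphi(u)}T .$$
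By (5), the derivative is at least $n/(4T)$ throughout $W$. Since $du/dp\ge1$, we get $|\mathbb E_pH_q-\mathbb E_qH_q|\ge n|p-q|/(4T)$. Finally, Lemma 1 gives $\sigma\le(10^4+2)\sigma(p)$ for $p\in W$. ∎

## 4. The estimators

We treat Theorems 1 and 2 together, with $\rho=1$ for Theorem 1. By choosing $c$ small, we may assume that $n$ is large, $\rho n\ge16$, and $2\le t\le n/2$.

**The grid.** Let
$$h(p)=\frac{\sqrt{p(1-p)}}n+\frac{4\sigma(p)}{\rho n}.$$
Then $h\le\sigma$. Also $h$ is a scale, because $(n^{-1}+4\rho^{-1}n^{-3/2})^2\le4/(\rho n^2)$.

Let $Q$ consist of the points $q_0=0$, $q_{i+1}=q_i+h(q_i)$ that lie in $[0,1]$. There are at most $n^2$ of them.

**The scores.** For each $q\in Q$, define $\hat H_q$ by replacing the expectation over $B$ in $H_q$ with an average over $n^3$ independent draws. Similarly, estimate $\mathbb E_qH_q$ by an average $\hat\mu_q$ over $n^3$ independent pairs $(G',B)$ with $G'\sim G(n,q)$. These draws form the *seed*, which is independent of $G$. Set
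$$s_q(A)=\max\Big\{n-F_q(A),\ \tfrac12|\hat H_q(A)-\hat\mu_q|\Big\}.$$
For every seed, $s_q$ is Lipschitz.

Each semidefinite program above has a polynomially bounded feasible set in the variables $(X,D)$. The point $X=I/(4n)$, $D=\lambda nI/2$ is feasible with inverse-polynomial slack. So the ellipsoid method [9] computes values $\tilde s_q(A)$ with $|\tilde s_q(A)-s_q(A)|\le1/20$ in polynomial time. As usual, we treat elementary functions and sampling from explicit distributions as exact.

**The outputs.** For Theorem 1, output a minimizer of $\tilde s_q(A)$ over $Q$. For Theorem 2, output $q\in Q$ with probability proportional to $\exp(-\rho\tilde s_q(A)/4)$.

### 4.1 The scores on the clean graph

Fix $p$, take $v$ from Lemma 2, and put
$$\Delta(q)=\frac{n|q-p|}{\sigma(p)},\qquad w=\frac{nh(p)}{\sigma(p)}=v+\frac4\rho,\qquad y=v\sqrt t+\frac t\rho .$$
Then $y\ge2$ and $w\le4y$. Since $t\le c\rho n$, we also have $y\le(\sqrt c+c)n$.

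Let $q^*$ be the largest grid point not exceeding $p$. By Lemma 1, $|p-q^*|\le h(q^*)\le3h(p)$, so $\Delta(q^*)\le3w$.

For an integer $j\ge1$, Lemma 1 shows that grid points within $jh(p)$ of $p$ are spaced at least $h(p)/(2+j)$ apart. Hence the *shell*
$$Q_j=\{q\in Q:(j-1)w\le\Delta(q)<jw\}$$
has at most $2j(2+j)+1\le7j^2$ points.

**Lemma 7.** There are $c_1>0$ and $C_1\ge1$ such that the following hold with probability at least $1-e^{-t}/2$ over $G$ and the seed.

(a) $F_{q^*}(G)=n$ and $|\hat H_{q^*}(G)-\hat\mu_{q^*}|\le C_1y$.

(b) For all $q\in Q$ and all $\gamma\in(0,1]$,
$$s_q(G)\ge\min\{c_1\gamma^4\Delta(q)-C_1y,\ (1-\gamma)n\}.$$

*Proof.* Apply Lemma 4 and Hoeffding's inequality. Except with probability $e^{-n}+4n^2e^{-2n}\le e^{-t}/4$, the graph $G$ is $p$-typical and, for all $q\in Q$,
$$|\hat H_q(G)-H_q(G)|\le1,\qquad|\hat\mu_q-\mathbb E_qH_q|\le1 .$$

For $q\in Q_j$, apply Lemma 2 to $H_q$ with $t+\log(100j^4)$ in place of $t$. The total failure probability is at most $\sum_j14e^{-t}/(100j^2)\le e^{-t}/4$. Outside this event,
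$$|H_q(G)-\mathbb E_pH_q|\le4y+4w\log(100j^4)\le\tfrac{c_0}2\Delta(q)+Cy.\tag6$$
The last step uses $4\log(100j^4)\le\frac{c_0}2(j-1)+C$.

(a) We have $|p-q^*|\le\sigma(q^*)$, so $\sigma(p)\le2\sigma(q^*)$. Lemma 5(a) then gives $F_{q^*}(G)=n$. By Lemma 3, $|\mathbb E_pH_{q^*}-\mathbb E_{q^*}H_{q^*}|\le2\Delta(q^*)\le6w$. Combine this with (6).

(b) If $|p-q|\le10^4\sigma(q)$, Proposition 6 and (6) give $s_q(G)\ge c_0\Delta(q)/4-Cy$.

Otherwise (3) gives $s_q(G)\ge n/2$. This suffices when $\Delta(q)\le102^2\gamma^{-4}n$. For larger $\Delta(q)$, (4) gives $s_q(G)\ge(1-\gamma)n$. ∎

### 4.2 The upper bound in Theorem 1

Work on the event of Lemma 7, with $c$ small enough that $C_1y\le n/4$. Take any $A$ with $k=d(A,G)<n/2$. Put $\beta=1-2k/n$, so that $\beta n\ge1$.

By Lemma 7(a) and the Lipschitz property,
$$s_{q^*}(A)\le\max\{k,(k+C_1y)/2\}\le\max\{k,C_1y\}.$$
Since $\hat p$ minimizes the computed score,
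$$s_{\hat p}(G)\le k+\max\{k,C_1y\}+\tfrac1{10}.$$
The right side is at most $\max\{2k,3n/4\}+1/10$, which is less than $(1-\beta/8)n$. Lemma 7(b) with $\gamma=\beta/8$ therefore gives
$$\Delta(\hat p)\le C\beta^{-4}(k+y).$$
If $k\le n/4$ then $\beta\ge1/2$, and otherwise $y\le k$. In both cases $\Delta(\hat p)\le C(\beta^{-4}k+y)$.

Multiply by $\sigma(p)/n$, and note that $y\sigma(p)/n\le2\sqrt{p(1-p)t}/n+t/n^2$. ∎

### 4.3 The upper bound in Theorem 2

For every seed, rewiring one vertex changes each $\tilde s_q$ by at most 2. Each sampling weight, and the sum of the weights, thus changes by a factor of at most $e^{\rho/2}$. This proves privacy.

For accuracy, put $\gamma=(1-2\varepsilon_0)/4$ and $c_2=c_1\gamma^4$. Choose $c$ so that $C_1y\le\gamma n$. On the event of Lemma 7, if $d(A,G)\le k\le\varepsilon_0n$, then
$$\tilde s_q(A)-\tilde s_{q^*}(A)\ge s_q(G)-C_1y-2k-1\ge\min\{c_2\Delta(q)-2k-3C_1y,\ \gamma n\}.$$
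Let $z=C_2(k+y)$ with $C_2$ large. For $\Delta(q)\ge z$, this gap is at least $\min\{c_2\Delta(q)/2,\gamma n\}$.

Sum over the shells, using $\rho w\ge4$. The conditional probability that $\Delta(\hat p)\ge z$ is at most
$$n^2e^{-\rho\gamma n/4}+e^{-\rho c_2z/16}\sum_{j\ge1}7j^2e^{-c_2(j-1)/4}.$$
The first term is at most $e^{-t}/4$, because $\rho n\ge C\log n$ and $t\le c\rho n$. So is the second, because $\rho z\ge C_2t$.

Thus $\Delta(\hat p)<z$ with probability at least $1-e^{-t}$. Multiplying by $\sigma(p)/n$ gives the claim. ∎

## 5. The lower bounds in Theorems 1 and 2

The corruption and privacy bounds are essentially those of [1] and [3]. We include proofs covering every $p$. We treat the three terms separately and use the partner $q$ with the largest separation.

We first record a fact. For each $p\in[0,1]$ and $\kappa\in(0,1]$ there is $q$ with
$$|p-q|=\tfrac14\max\{\sqrt{p(1-p)\kappa},\kappa\},\qquad\mathrm{kl}(p\|q)\le\kappa.\tag7$$
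By symmetry assume $p\le1/2$, and take $q>p$. Then $q\le3/4$, so $\mathrm{kl}(p\|q)\le4(q-p)^2/q\le\kappa$.

**Sampling.** Use (7) with $\kappa=t/(2n^2)$. The divergence between the two graph laws is at most $t/4$. By Bretagnolle–Huber, one of the two error probabilities is at least $e^{-t/4}/4>e^{-t}$.

**Corruption.** Take $|p-q|=\varepsilon\sigma(p)/8$. By Lemma 3 and Markov's inequality, the coupled graphs satisfy $d(G,G')\le k$ with probability at least $3/4$. Under $p$, the adversary samples $G'$ given $G$ and outputs it whenever this is allowed. Under $q$, it does nothing. The observed laws are within total variation $1/4$, so one error probability is at least $3/8$.

**Privacy.** Take $|p-q|=t\sigma(p)/(32\rho n)$. Now $d(G,G')\le t/(4\rho)$ with probability at least $3/4$. Let $E=\{|\hat p-q|<|p-q|/2\}$. Applying privacy along a path from $G$ to $G'$ gives
$$\mathbb P_p(E)\ge e^{-t/4}\big(\mathbb P_q(E)-\tfrac14\big).$$
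Hence either $\mathbb P_q(E^c)>1/2$ or $\mathbb P_p(E)>e^{-t}$. ∎

## 6. Proof of Theorem 3

Let $\tau(p)=\sqrt{p(1-p)\ell}+\ell$. This is a scale, and $\tau\asymp\sigma$ when $m\ge n/1000$.

**Upper bound in (a).** For $\varepsilon\le1/4$, use Theorem 1 with $t=3$. The claim is trivial for bounded $n$ and for $m=1$. So assume $\varepsilon>1/4$ and $m\ge2$.

There are at most $e^{m^2\ell}$ vertex sets of size $m$, and each spans at least $m^2/4$ pairs. Apply Bernstein's inequality with parameter $3m^2\ell$ and take a union bound. With probability at least $1-2e^{-2m^2\ell}\ge0.9$, every such set has edge density in $G$ within $8\tau(p)$ of $p$.

Output any $q$ for which some set $S$ of at least $n-k$ vertices has the following property: every $m$-subset of $S$ has density in $A$ within $8\tau(q)$ of $q$. On the event above, $q=p$ qualifies.

Any qualifying $S$ contains at least $m$ uncorrupted vertices, so $|p-q|\le8\tau(p)+8\tau(q)$. By Lemma 1, $x=|p-q|/\tau(p)$ satisfies $x\le16+8\sqrt x$. Hence $x\le100$.

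**Lower bound in (a).** For $m\ge n/1000$, use Section 5 with $t=2$. Otherwise take $q$ from (7) with $\kappa=\min\{1,\ell/2\}$, so that $|p-q|\asymp r^*(p)$.

We build $G\sim G(n,p)$ and $G'\sim G(n,q)$ one vertex at a time. We maintain a set $S$, initially empty, on which they agree. For each new vertex, couple its two vectors of edges to $S$ optimally, and draw its other edges to earlier vertices independently. Add the vertex to $S$ if the two vectors agree. Both marginals are correct because $S$ is determined by the past.

While $|S|<m$, Bretagnolle–Huber shows that each new vertex joins $S$ with conditional probability at least
$$\tfrac12e^{-m\kappa}\ge\tfrac12\sqrt{m/(en)}\ge8m/n .$$
Compare with $\mathrm{Bin}(n,8m/n)$ and use Chebyshev's inequality. The set $S$ reaches size $m$ with probability at least $3/4$.

On that event $d(G,G')\le n-m=2k$, so some graph lies within distance $k$ of both. Fix a rule for choosing it. Each adversary samples the other graph conditionally on its own, and outputs the chosen graph when one exists. The observed laws are within total variation $1/4$, so one error probability is at least $3/8$.

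**Proof of (b).** Let $\operatorname{Diag}X$ be the diagonal part of $X$, and define
$$\Theta_{q,\lambda}(A)=\max\{\operatorname{tr}X:\ X\in\mathcal K,\ -\lambda\operatorname{Diag}X\preceq(A-qJ)\circ X\preceq\lambda\operatorname{Diag}X\}.$$
This is Lipschitz by the argument of Lemma 5. For $\lambda\ge2$, the point $X=I/(4n)$ is strictly feasible.

Compute $\Theta_{q,\lambda}(A)$ to accuracy $1/4$ for all $q\in\{0,1/n,\dots,1\}$ and $\lambda\in\{2,\dots,n+2\}$. Among pairs with computed value at least $n-k-1/4$, choose one with the smallest $\lambda$ and output its $q$.

Let $a=\|G-pJ\|_{\rm op}\le n$. If $|q-p|\le1/n$ and $\lambda=\lceil a\rceil+2$, then $X=J$ is feasible for $G$, so this pair qualifies. The chosen pair therefore has $\lambda\le a+3$. It also has $\Theta_{q,\lambda}(G)\ge m-1/2\ge m/2$.

An optimal $X$ for $G$ satisfies
$$|p-q|(\operatorname{tr}X)^2\le|\langle G-qJ,X\rangle|+|\langle G-pJ,X\rangle|\le(\lambda+a)\operatorname{tr}X .$$
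Hence $|p-q|\le(4a+6)/m$. Finally, $a\le C\sqrt n$ with probability at least $1-e^{-n}$ [15, Section 4.4].

**Proof of (c).** Take an instance on $N$ vertices with clique size $m=\lceil(2N)^{1/2-\gamma}\rceil$. Add $k=N-m$ vertices adjacent to all other vertices. The new graph has $n=2N-m$ vertices, and $n-2k=m\ge n^{1/2-\gamma}$.

If no clique is planted, the new graph is within distance $k$ of a sample of $G(n,1/2)$. If a clique is planted, the new graph contains a clique on $n-k$ vertices, so it is within distance $k$ of $G(n,1)$. Comparing the estimate with $3/4$ distinguishes the two cases. ∎

## 7. Oblivious contamination and confidence intervals

In the model $\mathcal G(n,p,\varepsilon)$ of [6], each vertex is contaminated independently with probability $\varepsilon$. Given the contaminated set, the edges are independent. Pairs of clean vertices have edge probability $p$. All other pairs have arbitrary edge probabilities, which may depend on the contaminated set.

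Such a graph can be coupled to $G\sim G(n,p)$ within distance $\mathrm{Bin}(n,\varepsilon)$. Let $\varepsilon\le\varepsilon_{\max}<1/2$. By Markov's inequality, this distance is $O(\varepsilon n)$ at any fixed confidence level. It is also at most $(\varepsilon_{\max}+1/2)n/2$ with probability $1-o(1)$. Theorem 1 therefore gives the rate (1). The matching lower bound follows from the sampling bound in Section 5 and construction (ii) below. This proves the conjecture of [6] in its original model.

Call an interval *honest* if it covers $p$ with probability at least $1-\alpha$ under every law in every $\mathcal G(n,p,\varepsilon_{\max})$. Coverage then holds for all $\varepsilon\le\varepsilon_{\max}$, since contaminated vertices may behave cleanly. Let $r_\alpha(\varepsilon,p)$ be the infimum of those $r$ for which some honest interval has length below $r$ with probability at least $1-\alpha$ throughout $\mathcal G(n,p,\varepsilon)$.

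For small $\varepsilon_{\max}$, Cho, Luo and Gao proved $r_\alpha\asymp\sigma(p)$ when $1/n\le p\le1-1/n$. They left the remaining values of $p$ open.

**Theorem 4.** Fix $\alpha\in(0,1/4)$ and $\varepsilon_{\max}\in(0,1/2)$, and let the constants depend on them. For all large $n$, all $p\in[0,1]$ and all $\varepsilon\le\varepsilon_{\max}$,
$$r_\alpha(\varepsilon,p)\asymp\min\Big\{\sigma(p),\ \min(p,1-p)+\frac\varepsilon n+\frac1{n^2}\Big\}.$$
A single deterministic polynomial-time interval attains this rate.

*Upper bound.* Let $\tilde p$ maximize the computed value of $F_q(A)$ over the grid $Q$ with $\rho=1$. With probability $1-o(1)$, $G$ is $p$-typical and $k=d(A,G)$ satisfies $n-2k\ge cn$. Then $F_{q^*}(G)=n$, so $F_{\tilde p}(G)\ge n-2k-1$. By (4), $|\tilde p-p|\le C\sigma(p)$. Thus
$$I_0=\{\theta\in[0,1]:|\theta-\tilde p|\le C\sigma(\theta)\}$$
contains $p$ with probability $1-o(1)$. It is an interval because $\sigma$ is concave. By Lemma 1, its length is $O(\sigma(p))$ whenever it contains $p$.

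Let $\nu(A)$ be the size of a maximum matching. Put $U(A)=C(\nu(A)+1)/n^2$ if $\nu(A)\le n/8$, and $U(A)=1$ otherwise. Writing $\bar A$ for the complement graph, output
$$I_0\cap[1-U(\bar A),\,U(A)].$$

To check coverage, condition on the clean set, which has at least $n/2$ vertices with probability $1-o(1)$. Repeatedly query an unqueried pair of unmatched clean vertices, and match the pair if it is an edge.

If $\nu(A)\le n/8$, at least $n/4$ clean vertices remain unmatched. So at least $N_0=\binom{\lceil n/4\rceil}2$ queries are made. The answers are independent $\mathrm{Bernoulli}(p)$ variables. Hence on this event $\nu(A)\ge Z$, for a variable $Z\sim\mathrm{Bin}(N_0,p)$.

For $C'\ge2$, Chebyshev's inequality gives $\mathbb P(N_0p>C'(Z+1))\le4/C'$. So for large $C$, $\mathbb P(p>U(A))\le\alpha/4+o(1)$. The lower endpoint is symmetric, and the interval is honest.

For the length, assume $p\le1/2$. The matching number is at most the number of contaminated vertices plus the number of clean edges. By Markov's inequality it is at most $(2/\alpha)(\varepsilon n+pn^2)$ with probability at least $1-\alpha/2$. If this bound is at most $n/8$, then $U(A)\lesssim p+\varepsilon/n+1/n^2$. Otherwise $\sigma(p)\lesssim p+\varepsilon/n$, and $I_0$ is already short enough.

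*Lower bound.* Assume $p\le1/2$. Suppose that $P_0$ is a mixture of laws in $\mathcal G(n,p,\varepsilon)$, that $P_1$ is a mixture of laws in $\mathcal G(n,q,\varepsilon_{\max})$, and that $\mathrm{TV}(P_0,P_1)\le1/4$. An honest interval then contains both $p$ and $q$ with $P_0$-probability at least $3/4-2\alpha>\alpha$. Hence $r_\alpha(\varepsilon,p)\ge|p-q|$. We give three such pairs.

(i) Take $q=p+1/(2n^2)$ and the two clean laws.

(ii) Take $q=p+\varepsilon\sigma(p)/2$. By Lemma 3, the row laws $P_{p,i}$ and $P_{q,i}$ are within total variation $\varepsilon$. By [5, Theorem 5.1], there are then laws $R_i,R_i'$ with
$$(1-\varepsilon)P_{p,i}+\varepsilon R_i=(1-\varepsilon)P_{q,i}+\varepsilon R_i'.$$
Draw replacement rows in advance from $R_i$ or $R_i'$, and use them as $0/1$ edge probabilities in the rows of contaminated vertices. This gives $P_0=P_1$.

(iii) For $p>0$, use the block model of [6]. Take $q=p+r$ with $r=c\min\{p,\sqrt{p/n}\}$. Let $Z_i=1$ for clean vertices and $Z_i=-(1-\varepsilon_{\max})/\varepsilon_{\max}$ for contaminated ones, so that $\mathbb EZ_i=0$. Let $P_1$ have edge probabilities $p+rZ_iZ_j$, which lie in $[0,1]$ for small $c$. Let $P_0=G(n,p)$.

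Put $a=r^2/(p(1-p))\le2c^2/n$, and let $Z'$ be an independent copy of $Z$. Then
$$1+\chi^2(P_1\|P_0)=\mathbb E\prod_{i<j}(1+aZ_iZ_jZ_i'Z_j')\le\mathbb E\,e^{\frac a2(\sum_iZ_iZ_i')^2}\le(1-an\varepsilon_{\max}^{-4})^{-1/2}.$$
The last step holds because $\sum_iZ_iZ_i'$ is centered and sub-Gaussian with variance proxy $n\varepsilon_{\max}^{-4}$. For small $c$, this gives $\mathrm{TV}(P_0,P_1)\le1/4$.

Together, the three pairs give $r_\alpha\gtrsim\min\{p,\sqrt{p/n}\}+\varepsilon/n+1/n^2$. Considering $p\le1/n$ and $p>1/n$ separately shows that this is the claimed order. ∎
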